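\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\G}{\mathbb{G}}
\newcommand{\TG}{\mathbb{TG}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\dai}{\maltese}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\pred}{\mathrm{pred}}
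\newcommand{\case}{\mathrm{case}}
\newcommand{\rd}{\mathrm{read}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\App}{\mathrm{App}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\Refl}{\mathrm{Refl}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\pr}[1]{\langle #1 \rangle}
\newcommand{\push}{\mathbin{::}}

\title{Game semantics of Martin-L\"of type theory by tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yamada's theorem that \emph{Martin-L\"of type theory (MLTT)} with One-, Zero-, N-, Pi-, Sigma- and Id-types has a \emph{game semantics}.
Terms are ordinary innocent, well-bracketed strategies, and a Sigma-type is played on an ordinary product game.
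The simplification is to describe a type by the \emph{counter-strategies} that Opponent may use, instead of by the positions that may occur.
Winning strategies then compose by associativity alone, and the dependent structure needs no induction on positions.
Natural numbers are interpreted lazily, so that the computation rules of N-type hold as equations between strategies.
The model refutes function extensionality and Markov's principle, and it interprets subtyping on dependent types.

\medskip\noindent\textbf{Keywords:} game semantics; Martin-L\"of type theory; constructive mathematics
\end{abstract}

\section{Introduction}

\subsection{Martin-L\"of type theory and its meaning}
\emph{Martin-L\"of type theory (MLTT)} serves both as a foundation of constructive mathematics and as a programming language \cite{ML82}.
On its intended reading, a term is a computation, and a type specifies how a computation should behave.
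A mathematical semantics faithful to this reading should distinguish different computations of the same function.
It should also let a specification depend on the outcome of another computation.

\subsection{Game semantics}
\emph{Game semantics} \cite{HO00,McC98,AM99} meets the first demand.
It presents a program as a \emph{strategy} for Player (P) in a dialogue with Opponent (O), and so records which questions the program asks and in what order.
The second demand is harder.
A play in a product game visits one component only, whereas the rules for the second component of a dependent pair are determined by the first.

\subsection{Main results}
We prove the following theorem, which is the main result of Yamada \cite{Yam}, by means of a simpler model.

\begin{theorem*}[Game semantics of MLTT]
There is a category with families, whose contexts are games equipped with tests and whose terms are winning, innocent, well-bracketed strategies, that supports One-, Zero-, N-, Pi-, Sigma- and Id-types, with the $\eta$-rules for One-, Pi- and Sigma-types (\S\ref{SecCwF}--\ref{SecFormers}).
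Pi- and Sigma-types are played on the usual implication and product of games, and two terms are equal only if they are the same strategy.
\end{theorem*}

The idea is that P declares a strategy, and O then selects a counter-strategy, or \emph{test}, from a set that depends on the declaration.
P wins if the play ends with O resigning.
A test for a function consists of an argument and a test for the result, so a function wins exactly when it sends winning arguments to winning results.
This observation reduces the theorem to the laws of a cartesian closed category and one least fixed point.

The two applications stated in \cite{Yam} also have short proofs in this model.

\begin{corollary*}[Independence of Markov's principle \cite{CM17}]
MLTT with the above types does not prove Markov's principle (\S\ref{SecMarkov}).
\end{corollary*}

\begin{corollary*}[Subtyping]
The model interprets subtyping on dependent types (\S\ref{SecSub}).
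\end{corollary*}

\subsection{Related work and our contributions}
Abramsky, Jagadeesan and V\'ak\'ar \cite{AJV15,VJA18} gave the first game model of dependent types.
It treats finite inductive types and represents Sigma-types by lists of games.
Blot and Laird \cite{BL18} model dependent types by sequential algorithms, with Booleans as the ground type.
To our knowledge, the only game models that cover all six types of the theorem are Yamada's: the \emph{predicative games} of \cite{Yam16} and the later \emph{predicate games} of \cite{Yam}.

The latter is the closest work, and we take two ideas from it.
A type has a single ambient game, and its rules may depend on the strategy that P declares.
In \cite{Yam} these rules form a subgame, and the subgame for a function type is defined by recursion on positions.
Identities, composition, pairing, currying and projections are then each shown to respect the subgames by an induction on positions.
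That proof also uses the liveness ordering, extensions of tensor and exponential to predicate games, and the theorem that total, innocent, noetherian strategies compose \cite{Coq95,CH10}.

We need none of these ingredients.
All that we import about games is the cartesian closed category of \emph{partial} strategies (Theorem~\ref{ThmBase}), which involves neither dependency nor winning.
In the proof of the main theorem, plays are inspected only for a few explicit strategies (Lemmata~\ref{LemLazy} and~\ref{LemResign}, Example~\ref{ExN}).

Our tools are known ones.
Resignation and winning by interaction are the \emph{daimon} and the \emph{orthogonality} of Girard's ludics \cite{Gir01}.
Sironi \cite{Sir14} represented numbers, lists and the Pi- and Sigma-constructors in ludics, in an affine setting.
Our tests for functions are the stacks of Krivine \cite{Kri09}.
Once the winning strategies are characterised, the verification follows the familiar pattern of realisability and gluing \cite{Str93,KHS19}, and the recursor is treated as in domains with totality \cite{Ber93}.
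An exceptional element in every type, propagated by the eliminators, appears in P\'edrot and Tabareau \cite{PT18}.
Id-types are interpreted essentially as in \cite{AJV15,Yam}.
Our contribution is to combine these ideas into a short and complete proof of the theorem.

\subsection{Concluding remarks}
The theorem asserts that a model exists, and ours differs from that of \cite{Yam} in two respects.
First, our numbers are lazy, because the flat game of numbers cannot satisfy the computation rule of N-type as an equation between strategies (Remark~\ref{RemFlat}).
Second, the identity on lazy numbers is not noetherian, so we define winning differently: P must bring the play to an end against every permitted test.
Like \cite{Yam}, we treat neither universes nor full completeness.
We also leave aside the auxiliary quotient category with finite limits studied there, which plays no part in the theorem.

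\subsection{The structure of the present article}
Ordinary games are recalled in \S\ref{SecGames} and equipped with tests in \S\ref{SecTests}.
The theorem and its corollaries are proved in \S\ref{SecMLTT}.

\section{Games and strategies for simple type theories}
\label{SecGames}
We state the standard result on which we rely in \S\ref{SecBase}, and fix a game of natural numbers in \S\ref{SecLazy}.

\subsection{The category of games}
\label{SecBase}
Games, strategies, P-views and innocence are those of McCusker \cite{McC98,AM99}, as in \cite{Yam}.
A game is \emph{well-opened} if initial moves occur only at the start of a position.
A strategy is \emph{well-bracketed} if each of its answers is to the last unanswered question in the current P-view.
To make all our collections sets, we draw moves from a fixed infinite set closed under tagging.

\begin{theorem}[The category of games {\cite{McC98}, \cite[\S 3]{AM99}}]
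\label{ThmBase}
Well-opened games, with the innocent, well-bracketed strategies on $A \Rightarrow B = {!A} \multimap B$ as morphisms $A \to B$, form a cartesian closed category $\G$.
Its terminal object is the game $T$ without moves, its product is $\with$, and its exponential is $\Rightarrow$.
Each hom-set, ordered by inclusion, has the least element $\bot = \{\boldsymbol{\epsilon}\}$ and is closed under unions of increasing chains.
Composition, pairing and currying are monotone and preserve these unions.
\end{theorem}

\begin{notation}
From now on, games and strategies are those of $\G$.
We write $\circ$, $\id$, $\pi_i$, $\pr{-,-}$, $\Lambda$ and $\ev$ for its cartesian closed structure, and put $\phi \times \psi := \pr{\phi \circ \pi_1, \psi \circ \pi_2}$.
A strategy on $A$ is identified with a morphism $T \to A$, and the same symbol denotes each constant morphism $C \to T \to A$ that it induces.
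Note that $\bot \circ \phi = \bot$, since $\bot$ responds to no initial move.
\end{notation}

\subsection{Lazy natural numbers}
\label{SecLazy}
\begin{definition}[Lazy numbers]
The positions of the game $N$ are the prefixes of the sequences
\[
q_0 \, s_0 \, q_1 \, s_1 \cdots q_{n-1} \, s_{n-1} \, q_n \, z_n \qquad (n \in \mathbb{N}).
\]
Each $q_i$ is an O-question, $s_i$ (`successor') and $z_i$ (`zero') are P-answers, and each move after the first is justified by its predecessor.
We use the following strategies.
\begin{itemize}
\item $\num{0} : T \to N$ answers $q_0$ by $z_0$.
\item $\suc : N \to N$ answers $q_0$ by $s_0$. Afterwards it copies $q_{i+1}$ to the domain as $q_i$, and copies $s_i, z_i$ back as $s_{i+1}, z_{i+1}$. We put $\num{n} := \suc^n \circ \num{0}$.
\item $\pred : N \to N$ responds to $q_0$ by asking $q_0$ in the domain. It has no response to $z_0$, and on $s_0$ it asks $q_1$. Afterwards it copies $s_{i+1}, z_{i+1}$ to the codomain as $s_i, z_i$, and copies $q_i$ back as $q_{i+1}$.
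\item $\case : N \with A \with A \to A$, for any game $A$, is the usual conditional. It responds to an initial move by asking $q_0$ in $N$. It then plays copy-cat between the codomain and the first copy of $A$ if the answer is $z_0$, or the second copy if the answer is $s_0$.
\end{itemize}
\end{definition}

The first three strategies are innocent because each of their positions is its own P-view.
They are well-bracketed because they answer only when all their own questions have been answered.
The conditional inherits both properties from the copy-cat, since the answer to $q_0$ lies in every later P-view.

\begin{lemma}[Equations for lazy numbers]
\label{LemLazy}
For all $n : C \to N$ and $a, b : C \to A$,
\[
\pred \circ \suc = \id, \qquad \case \circ \pr{\num{0}, a, b} = a, \qquad \case \circ \pr{\suc \circ n, a, b} = b.
\]
\end{lemma}
\begin{proof}
In $\pred \circ \suc$, the opening question causes the hidden exchange $q_0 s_0 q_1$, after which $\suc$ asks $q_0$ in the domain.
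From then on both strategies copy, with opposite shifts of the indices, so the composite is the copy-cat.
In the other two composites, the question of $\case$ is answered at once, by $z_0$ and by $s_0$ respectively, and $n$ is not consulted.
This exchange is hidden, and what remains is the copy-cat composed with $a$ or with $b$.
\end{proof}

\section{Test games}
\label{SecTests}
We first explain the idea.
Consider the type of pairs $(k, n)$ of numbers with $n \leqslant k$.
As observed in \cite[\S 3]{Yam}, no subgame of the product describes it: a subgame that admits $(0,0)$ and $(1,1)$ also admits $(0,1)$.
So we let the declaration of $(k,n)$ determine how O may challenge it.
One permitted challenge reads the second component and concedes only if it finds a number at most $k$.
The play still stays in one component.

To challenge a function, O plays the part of an argument, and O may have to concede in that role too.
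Arguments must therefore be allowed to resign, although terms never do.
We define resignation and tests in \S\ref{SecAgents}, and test games in \S\ref{SecTestGames}.

\subsection{Agents and tests}
\label{SecAgents}
Let $\zero$ be the game with one question and no answer.
When this question is asked in the domain of a morphism, we denote it by $r$ and call it \emph{resigning}.

\begin{definition}[Agents]
An \emph{agent} on a game $A$ is a morphism $x : \zero \to A$, that is, a strategy on $A$ that may resign.
The agent $\dai_A$, or simply $\dai$, responds to every initial move by $r$.
For agents $f$ on $A \Rightarrow B$ and $x$ on $A$, we put $f \cdot x := \ev \circ \pr{f, x}$.
\end{definition}

Each strategy on $A$, taken as a constant morphism, is an agent with the same positions.
We call these agents \emph{ordinary}.
They never resign, and morphisms send ordinary agents to ordinary agents.
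The agents on $A \with B$ are exactly the pairs $\pr{x, y}$ of agents.
The only agents on $\zero$ are $\bot$ and $\dai_{\zero} = \id$.

\begin{lemma}[Propagation of resignation]
\label{LemResign}
For all agents $x, a, b$ on the appropriate games,
\[
\pi_i \circ \dai = \dai, \qquad \dai \cdot x = \dai, \qquad \case \circ \pr{\dai, a, b} = \dai.
\]
\end{lemma}
\begin{proof}
Each of $\pi_i$, $\ev$ and $\case$ responds to an initial move by an initial move of the component on which $\dai$ plays.
There $\dai$ resigns, which ends the play.
\end{proof}

\begin{definition}[Tests]
An agent $x$ on $A$ \emph{passes} a morphism $e : \zero \with A \to \zero$ if $e \circ \pr{\id, x} = \id$.
A \emph{test} on $A$ is such a morphism $e$ that $\dai_A$ passes.
\end{definition}

The last condition only excludes $e = \bot$.
The composite $e \circ \pr{\id, x}$ is computed by a play in which $e$ takes the part of O in $A$, possibly in several threads, against $x$.
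Thus an ordinary agent passes $e$ exactly when this play is finite and ends with O resigning.
It fails if it has no response, if the play is infinite, or if it makes a move that $e$ rejects by staying silent.

\begin{lemma}[Tests on products and implications]
\label{LemTests}
\leavevmode
\begin{enumerate}
\item If $e$ is a test on $A_i$, then $e^i := e \circ (\id \times \pi_i)$ is a test on $A_1 \with A_2$. An agent $\pr{x_1, x_2}$ passes $e^i$ if and only if $x_i$ passes $e$.
\item If $x$ is an agent on $A$ and $e$ is a test on $B$, then $x \push e := e \circ \pr{\pi_1, \ev \circ \pr{\pi_2, x \circ \pi_1}}$ is a test on $A \Rightarrow B$. An agent $f$ passes $x \push e$ if and only if $f \cdot x$ passes $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $e^i \circ \pr{\id, \pr{x_1, x_2}} = e \circ \pr{\id, x_i}$ and $(x \push e) \circ \pr{\id, f} = e \circ \pr{\id, f \cdot x}$.
This gives the two equivalences, and Lemma~\ref{LemResign} then shows that $\dai$ passes $e^i$ and $x \push e$.
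\end{proof}

\subsection{Test games}
\label{SecTestGames}
\begin{definition}[Test games]
A \emph{test game} $\Gamma$ consists of a game $|\Gamma|$ and, for each agent $x$ on $|\Gamma|$, a set $\Gamma(x)$ of tests on $|\Gamma|$.
An agent $x$ is \emph{winning} if it passes every test in $\Gamma(x)$, and $W(\Gamma)$ denotes the set of winning agents.
A \emph{winning strategy} on $\Gamma$ is a strategy on $|\Gamma|$ that is winning as an ordinary agent.
\end{definition}

By the definition of a test, \emph{$\dai \in W(\Gamma)$ for every test game $\Gamma$}.
In the following examples the set of tests does not depend on the agent.

\begin{example}[Terminal and empty test games]
\label{ExTZ}
We equip $T$ with no tests, so its unique agent is winning.
We equip $\zero$ with the single test $\pi_2$, which just asks the question.
Then $W(\zero) = \{\dai\}$.
\end{example}

\begin{example}[Test games of numbers]
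\label{ExN}
For $k \in \mathbb{N} \cup \{\infty\}$, the test $\rd_k$ on $N$ begins by asking $q_0$.
It resigns on $z_i$ if $i < k$, asks $q_{i+1}$ on $s_i$ if $i + 1 < k$, and is silent otherwise.
It is innocent because its positions are P-views, and well-bracketed because it never answers.
Let $N_k$ be $N$ with the single test $\rd_k$.

Against an agent on $N$, the moves $q_0, q_1, \dots$ of O are forced, and the play stops unless the agent answers $s_i$.
So every agent is of the form $\num{n}$, $\suc^n \circ \dai$ or $\suc^n \circ \bot$, or else answers $s_i$ for ever.
Playing these against $\rd_k$ gives
\[
W(N_k) = \{\dai\} \cup \{\, \num{n},\ \suc^n \circ \dai \mid n < k \,\}.
\]
In particular, $W(N_0) = \{\dai\}$ and $W(N_1) = \{\dai, \num{0}\}$.
We write $N$ also for $N_\infty$.
Then $W(N)$ is the least set that contains $\dai$ and $\num{0}$ and is closed under $x \mapsto \suc \circ x$.
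\end{example}

\section{Game semantics of Martin-L\"of type theory}
\label{SecMLTT}
A \emph{category with families (CwF)} with the appropriate type formers interprets MLTT soundly \cite{Dyb96,Hof97}, so our task is to construct one.
We define dependent test games in \S\ref{SecDep}, the CwF in \S\ref{SecCwF}, and its type formers in \S\ref{SecFormers}.
The remaining subsections draw consequences.

\subsection{Dependent test games, pi and sigma}
\label{SecDep}
\begin{definition}[Dependent test games]
A \emph{dependent test game} $A$ over a test game $\Gamma$ consists of a game $|A|$ and a family $(A_\gamma)_{\gamma \in W(\Gamma)}$ of test games with $|A_\gamma| = |A|$.
We write $\{X\}$ for the constant family at a test game $X$.
\end{definition}

\begin{definition}[Pi and sigma]
For $A$ over $\Gamma$, the test games $\Pi(\Gamma, A)$ on $|\Gamma| \Rightarrow |A|$ and $\Sigma(\Gamma, A)$ on $|\Gamma| \with |A|$ are given by
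\begin{align*}
\Pi(\Gamma, A)(f) &:= \{\, \gamma \push e \mid \gamma \in W(\Gamma),\ e \in A_\gamma(f \cdot \gamma) \,\}, \\
\Sigma(\Gamma, A)(\pr{\gamma, x}) &:= \{\, e^1 \mid e \in \Gamma(\gamma) \,\} \cup \{\, e^2 \mid e \in A_\gamma(x) \,\}.
\end{align*}
In the second line, $A_\gamma(x)$ stands for the set of all tests on $|A|$ if $\gamma \notin W(\Gamma)$.
\end{definition}

Each test for a sigma plays in one component only.
The argument in a test for a pi is revealed to P only through the play.

\begin{lemma}[Winning agents]
\label{LemWin}
For $A$ over $\Gamma$,
\begin{align*}
W(\Pi(\Gamma, A)) &= \{\, f \mid f \cdot \gamma \in W(A_\gamma) \text{ for all } \gamma \in W(\Gamma) \,\}, \\
W(\Sigma(\Gamma, A)) &= \{\, \pr{\gamma, x} \mid \gamma \in W(\Gamma),\ x \in W(A_\gamma) \,\}.
\end{align*}
\end{lemma}
\begin{proof}
By Lemma~\ref{LemTests}, $f$ wins if and only if $f \cdot \gamma$ passes all of $A_\gamma(f \cdot \gamma)$ for each $\gamma \in W(\Gamma)$.
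Likewise, $\pr{\gamma, x}$ wins if and only if $\gamma$ passes all of $\Gamma(\gamma)$ and $x$ passes all of $A_\gamma(x)$.
\end{proof}

\begin{example}[Bounded numbers and lists]
We consider the two motivating examples of \cite[\S 3]{Yam}.
For $x \in W(N)$, let $\ell(x)$ be the number $n$ such that $x$ is $\num{n}$ or $\suc^n \circ \dai$.
Put $B_x := N_{\ell(x)+1}$.
Then the winning strategies on $\Sigma(N, B)$ are exactly the pairs $\pr{\num{k}, \num{n}}$ with $n \leqslant k$.

Next, let $|L|$ be the product of countably many copies of $N$, and let the tests of $L_x$ apply $\rd_\infty$ to one of the first $\ell(x)$ copies.
Then $\pr{\num{k}, \pr{\num{n_1}, \dots, \num{n_k}, \bot, \bot, \dots}}$ wins $\Sigma(N, L)$.
So a list need not respond beyond its length.
\end{example}

\subsection{A game-semantic category with families}
\label{SecCwF}
\begin{definition}[CwFs \cite{Dyb96,Hof97}]
A \emph{CwF} is a category with a terminal object, together with the following data.
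\begin{itemize}
\item Sets $\Ty(\Gamma)$ of types and $\Tm(\Gamma, A)$ of terms, for objects $\Gamma$ and $A \in \Ty(\Gamma)$.
\item For $\phi : \Delta \to \Gamma$, substitutions $A\{\phi\} \in \Ty(\Delta)$ and $\alpha\{\phi\} \in \Tm(\Delta, A\{\phi\})$ of types $A$ and terms $\alpha \in \Tm(\Gamma, A)$, which respect identities and composition.
\item An object $\Gamma.A$, a morphism $\p : \Gamma.A \to \Gamma$, a term $\vv \in \Tm(\Gamma.A, A\{\p\})$, and a morphism $\pr{\phi, \alpha} : \Delta \to \Gamma.A$ for each $\phi : \Delta \to \Gamma$ and $\alpha \in \Tm(\Delta, A\{\phi\})$, such that
\[
\p \circ \pr{\phi, \alpha} = \phi, \quad \vv\{\pr{\phi, \alpha}\} = \alpha, \quad \pr{\phi, \alpha} \circ \psi = \pr{\phi \circ \psi, \alpha\{\psi\}}, \quad \pr{\p, \vv} = \id.
\]
\end{itemize}
We write $\overline{\alpha} := \pr{\id, \alpha}$ and $\phi^+ := \pr{\phi \circ \p, \vv} : \Delta.A\{\phi\} \to \Gamma.A$.
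\end{definition}

\begin{definition}[The CwF of test games]
The structure $\TG$ is defined as follows.
\begin{itemize}
\item Objects are test games, and $\Ty(\Gamma)$ is the set of dependent test games over $\Gamma$.
\item $\Tm(\Gamma, A)$ is the set of winning strategies on $\Pi(\Gamma, A)$. The morphisms $\Delta \to \Gamma$ are the elements of $\Tm(\Delta, \{\Gamma\})$, with the identities and composition of $\G$.
\item $|A\{\phi\}| := |A|$, $A\{\phi\}_\delta := A_{\phi \circ \delta}$ and $\alpha\{\phi\} := \alpha \circ \phi$.
\item $\Gamma.A := \Sigma(\Gamma, A)$, $\p := \pi_1$, $\vv := \pi_2$, and $\pr{\phi, \alpha}$ is the pairing of $\G$.
\end{itemize}
\end{definition}

A strategy on $|\Gamma| \Rightarrow |A|$ is a morphism $\alpha : |\Gamma| \to |A|$ of $\G$.
Its ordinary agent is $\Lambda(\alpha \circ \pi_2)$, and $\Lambda(\alpha \circ \pi_2) \cdot \gamma = \alpha \circ \gamma$.
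Lemma~\ref{LemWin} therefore gives the criterion that we use throughout:
\begin{equation}
\label{Crit}
\alpha \in \Tm(\Gamma, A) \iff \alpha \circ \gamma \in W(A_\gamma) \text{ for all } \gamma \in W(\Gamma).
\end{equation}
In particular, the morphisms $\Delta \to \Gamma$ are the morphisms $|\Delta| \to |\Gamma|$ of $\G$ that send $W(\Delta)$ into $W(\Gamma)$.

\begin{theorem}[A well-defined CwF]
$\TG$ is a CwF.
\end{theorem}
\begin{proof}
Morphisms that preserve winning agents include the identities and are closed under composition, and $T$ is terminal.
Let $\phi : \Delta \to \Gamma$ and $\delta \in W(\Delta)$.
Then $\phi \circ \delta \in W(\Gamma)$, so $A\{\phi\}$ is well defined.
For $\alpha \in \Tm(\Gamma, A)$ we have $(\alpha \circ \phi) \circ \delta \in W(A_{\phi \circ \delta})$, so $\alpha\{\phi\}$ is a term.
Both substitutions respect identities and composition because $\G$ is a category.

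By Lemma~\ref{LemWin}, a winning agent of $\Gamma.A$ is a pair $\pr{\gamma, x}$ with $\gamma \in W(\Gamma)$ and $x \in W(A_\gamma)$.
Since $A\{\p\}_{\pr{\gamma, x}} = A_\gamma$, this says that $\p$ is a morphism and $\vv$ is a term.
For $\alpha \in \Tm(\Delta, A\{\phi\})$, the agent $\pr{\phi, \alpha} \circ \delta = \pr{\phi \circ \delta, \alpha \circ \delta}$ is such a pair, so $\pr{\phi, \alpha}$ is a morphism.
The four equations are the laws of the product in $\G$.
\end{proof}

\subsection{Game-semantic type formers}
\label{SecFormers}
For each type former we recall the required structure from \cite{Hof97} and then construct it.
Throughout, $\phi : \Delta \to \Gamma$ is an arbitrary morphism, so that $\phi^+ = \phi \times \id$ in $\TG$.

For $A \in \Ty(\Gamma)$, $B \in \Ty(\Gamma.A)$ and $\gamma \in W(\Gamma)$, let $B^\gamma$ be the dependent test game over $A_\gamma$ with $|B^\gamma| := |B|$ and $B^\gamma_x := B_{\pr{\gamma, x}}$.
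Since $\phi^+ \circ \pr{\delta, x} = \pr{\phi \circ \delta, x}$, we have
\begin{equation}
\label{Fibre}
A\{\phi\}_\delta = A_{\phi \circ \delta}, \qquad B\{\phi^+\}^\delta = B^{\phi \circ \delta} \qquad (\delta \in W(\Delta)).
\end{equation}

\subsubsection{Game semantics of Pi-types}
A CwF \emph{strictly supports Pi-types} if it has types $\Pi(A, B) \in \Ty(\Gamma)$, terms $\lambda(\beta) \in \Tm(\Gamma, \Pi(A, B))$ for $\beta \in \Tm(\Gamma.A, B)$, and terms $\App(\kappa, \alpha) \in \Tm(\Gamma, B\{\overline{\alpha}\})$ for $\kappa \in \Tm(\Gamma, \Pi(A, B))$ and $\alpha \in \Tm(\Gamma, A)$, such that
\begin{gather*}
\Pi(A, B)\{\phi\} = \Pi(A\{\phi\}, B\{\phi^+\}), \qquad \App(\lambda(\beta), \alpha) = \beta\{\overline{\alpha}\}, \qquad \lambda(\App(\kappa\{\p\}, \vv)) = \kappa, \\
\lambda(\beta)\{\phi\} = \lambda(\beta\{\phi^+\}), \qquad \App(\kappa, \alpha)\{\phi\} = \App(\kappa\{\phi\}, \alpha\{\phi\}).
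\end{gather*}

\begin{theorem}[Pi-types]
$\TG$ strictly supports Pi-types.
\end{theorem}
\begin{proof}
Put $|\Pi(A, B)| := |A| \Rightarrow |B|$ and $\Pi(A, B)_\gamma := \Pi(A_\gamma, B^\gamma)$.
The equation between types follows from (\ref{Fibre}).
Put $\lambda(\beta) := \Lambda(\beta)$ and $\App(\kappa, \alpha) := \ev \circ \pr{\kappa, \alpha}$.
For $\gamma \in W(\Gamma)$ and $x \in W(A_\gamma)$, Lemma~\ref{LemWin} gives
\begin{align*}
(\lambda(\beta) \circ \gamma) \cdot x &= \beta \circ \pr{\gamma, x} \in W(B^\gamma_x), \\
\App(\kappa, \alpha) \circ \gamma &= (\kappa \circ \gamma) \cdot (\alpha \circ \gamma) \in W(B_{\pr{\gamma, \alpha \circ \gamma}}).
\end{align*}
So both are terms of the required types, by Lemma~\ref{LemWin} and (\ref{Crit}).
The four equations between terms hold in every cartesian closed category.
\end{proof}

\subsubsection{Game semantics of Sigma-types}
A CwF \emph{strictly supports Sigma-types} if it has types $\Sigma(A, B) \in \Ty(\Gamma)$ and morphisms $\Pair : \Gamma.A.B \to \Gamma.\Sigma(A, B)$ with the following properties.
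For $P \in \Ty(\Gamma.\Sigma(A, B))$ and $\rho \in \Tm(\Gamma.A.B, P\{\Pair\})$, there is a unique term $\R^\Sigma(\rho)$ of type $P$ with $\R^\Sigma(\rho)\{\Pair\} = \rho$.
Moreover,
\begin{gather*}
\Sigma(A, B)\{\phi\} = \Sigma(A\{\phi\}, B\{\phi^+\}), \qquad \p \circ \Pair = \p \circ \p, \\
\phi^+ \circ \Pair = \Pair \circ \phi^{++}, \qquad \R^\Sigma(\rho)\{\phi^+\} = \R^\Sigma(\rho\{\phi^{++}\}).
\end{gather*}

\begin{theorem}[Sigma-types]
$\TG$ strictly supports Sigma-types.
\end{theorem}
\begin{proof}
Put $|\Sigma(A, B)| := |A| \with |B|$ and $\Sigma(A, B)_\gamma := \Sigma(A_\gamma, B^\gamma)$.
The equation between types follows from (\ref{Fibre}).
Let $\Pair$ be the associativity isomorphism $(|\Gamma| \with |A|) \with |B| \to |\Gamma| \with (|A| \with |B|)$.
By Lemma~\ref{LemWin}, each of $\pr{\pr{\gamma, x}, y}$ and $\pr{\gamma, \pr{x, y}}$ wins exactly when $\gamma \in W(\Gamma)$, $x \in W(A_\gamma)$ and $y \in W(B^\gamma_x)$.
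Hence $\Pair$ is an isomorphism in $\TG$, and $\R^\Sigma(\rho) := \rho\{\Pair^{-1}\}$ is the unique term required.
The remaining equations hold because $\Pair$ and its inverse are natural and keep the component $|\Gamma|$ fixed.
\end{proof}

\subsubsection{Game semantics of N-type}
A CwF \emph{supports N-type} if it has types $N \in \Ty(\Gamma)$ and terms $\num{0} \in \Tm(\Gamma, N)$, both stable under substitution, and morphisms $\Succ : \Gamma.N \to \Gamma.N$ with
\[
\p \circ \Succ = \p, \qquad \Succ \circ \pr{\psi, \vv} = \pr{\psi, \vv\{\Succ\}} \quad (\psi : \Delta.N \to \Gamma).
\]
Further, for $P \in \Ty(\Gamma.N)$, $c_{\mathrm z} \in \Tm(\Gamma, P\{\pr{\id, \num{0}}\})$ and $c_{\mathrm s} \in \Tm(\Gamma.N.P, P\{\Succ \circ \p\})$, there must be a term $R = \R^N(c_{\mathrm z}, c_{\mathrm s}) \in \Tm(\Gamma.N, P)$ with
\begin{gather}
\label{NComp}
R\{\pr{\id, \num{0}}\} = c_{\mathrm z}, \qquad R\{\Succ\} = c_{\mathrm s}\{\pr{\id, R}\}, \\
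\label{NSubst}
R\{\phi^+\} = \R^N(c_{\mathrm z}\{\phi\}, c_{\mathrm s}\{\phi^{++}\}).
\end{gather}

\begin{theorem}[N-type]
$\TG$ supports N-type.
\end{theorem}
\begin{proof}
Take the constant family $\{N\}$, the constant morphism $\num{0}$, and $\Succ := \id \times \suc$.
They are well typed by Example~\ref{ExN}, and their equations are laws of the product.
On morphisms $\rho : |\Gamma| \with N \to |P|$ of $\G$, define
\[
\Phi(\rho) := \case \circ \pr{\, \pi_2,\ c_{\mathrm z} \circ \pi_1,\ c_{\mathrm s} \circ \pr{\id, \rho} \circ (\id \times \pred) \,}, \qquad R := \bigcup_{n \in \mathbb{N}} \Phi^n(\bot).
\]
By Theorem~\ref{ThmBase}, $R$ is a morphism of $\G$ and $R = \Phi(R)$.
\begin{itemize}
\item \textsc{(Computation)} Compose $R = \Phi(R)$ with $\pr{\id, \num{0}}$ and with $\id \times \suc$. By Lemma~\ref{LemLazy}, the results are the two equations (\ref{NComp}).

\item \textsc{(Typing)} Fix $\gamma \in W(\Gamma)$. We show $R \circ \pr{\gamma, x} \in W(P^\gamma_x)$ by induction on $x \in W(N)$. For $x = \dai$, this agent is $\dai$ by Lemma~\ref{LemResign}, so it wins. For $x = \num{0}$, it is $c_{\mathrm z} \circ \gamma$, which wins by the type of $c_{\mathrm z}$. If the claim holds for $x$, then $w := \pr{\pr{\gamma, x}, R \circ \pr{\gamma, x}}$ lies in $W(\Gamma.N.P)$, and (\ref{NComp}) gives
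\[
R \circ \pr{\gamma, \suc \circ x} = c_{\mathrm s} \circ w \in W(P^\gamma_{\suc \circ x}).
\]

\item \textsc{(Substitution)} Let $\Phi'$ be the operator built from $c_{\mathrm z} \circ \phi$ and $c_{\mathrm s} \circ \phi^{++}$. We have $(\id \times \pred) \circ \phi^+ = \phi^+ \circ (\id \times \pred)$ and $\pr{\id, \rho} \circ \phi^+ = \phi^{++} \circ \pr{\id, \rho \circ \phi^+}$, so $\Phi(\rho) \circ \phi^+ = \Phi'(\rho \circ \phi^+)$. Since $\bot \circ \phi^+ = \bot$, it follows that $\Phi^n(\bot) \circ \phi^+ = \Phi'^n(\bot)$ for all $n$. Taking unions gives (\ref{NSubst}). \qedhere
\end{itemize}
\end{proof}

\begin{remark}[Why the numbers are lazy]
\label{RemFlat}
Suppose that N-type were interpreted by the flat game, in which a single question is answered by a number, and let $s$ be a successor strategy on it.
For $c_{\mathrm z} = \num{0}$ and $c_{\mathrm s} = \num{1}$, the equations (\ref{NComp}) require that $R \circ \num{0} = \num{0}$ and that $R \circ s$ be the constant strategy $\num{1}$, which answers at once.
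Neither $R$ nor $s$ is constant, so each responds to the opening question by questioning its argument.
Then so does $R \circ s$, a contradiction.
The preprint \cite[\S 4.5.3]{Yam} uses the flat game, so the second equation of (\ref{NComp}) cannot hold there as an equation between strategies.
\end{remark}

\subsubsection{Game semantics of One- and Zero-types}
A CwF \emph{strictly supports One-type} if it has, in each context, a type with exactly one term, stably under substitution.
It \emph{supports Zero-type} if it has a type in each context and an operation that turns a term of this type into a term of any given type, both stable under substitution.

\begin{theorem}[One- and Zero-types]
$\TG$ strictly supports One-type and supports Zero-type.
\end{theorem}
\begin{proof}
Take the constant families $\{T\}$ and $\{\zero\}$ (Example~\ref{ExTZ}).
The unique morphism $|\Gamma| \to T$ is the unique term of $\{T\}$.
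Let $\zeta \in \Tm(\Gamma, \{\zero\})$ and $A \in \Ty(\Gamma)$.
For $\gamma \in W(\Gamma)$ we have $\zeta \circ \gamma = \id$, so $\dai_{|A|} \circ \zeta \circ \gamma = \dai \in W(A_\gamma)$.
Hence $\dai_{|A|} \circ \zeta \in \Tm(\Gamma, A)$.
This operation is stable under substitution because $|A\{\phi\}| = |A|$.
\end{proof}

\subsubsection{Game semantics of Id-types}
A CwF \emph{supports Id-types} if it has types $\Id_A \in \Ty(\Gamma.A.A\{\p\})$, morphisms $\Refl : \Gamma.A \to \Gamma.A.A\{\p\}.\Id_A$, and a term $\R^{\Id}(\beta)$ of type $B$ for each $B \in \Ty(\Gamma.A.A\{\p\}.\Id_A)$ and $\beta \in \Tm(\Gamma.A, B\{\Refl\})$, such that
\begin{gather*}
\p \circ \Refl = \overline{\vv}, \qquad \R^{\Id}(\beta)\{\Refl\} = \beta, \qquad \Id_A\{\phi^{++}\} = \Id_{A\{\phi\}}, \\
\Refl \circ \phi^+ = \phi^{+++} \circ \Refl, \qquad \R^{\Id}(\beta)\{\phi^{+++}\} = \R^{\Id}(\beta\{\phi^+\}).
\end{gather*}

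\begin{theorem}[Id-types]
$\TG$ supports Id-types.
\end{theorem}
\begin{proof}
Put $|\Id_A| := N$, and let the test game of $\Id_A$ at $\pr{\pr{\gamma, x}, x'}$ be $N_1$ if $x = x'$ and $N_0$ otherwise.
This does not involve $\gamma$, so $\Id_A\{\phi^{++}\} = \Id_{A\{\phi\}}$.
Put
\[
\Refl := \pr{\pr{\id, \pi_2}, \num{0}}, \qquad \R^{\Id}(\beta) := \case \circ \pr{\pi_2,\ \beta \circ \pi_1 \circ \pi_1,\ \bot}.
\]
$\Refl$ is a morphism because $\num{0} \in W(N_1)$, and $\R^{\Id}(\beta) \circ \Refl = \beta$ by Lemma~\ref{LemLazy}.

To see that $\R^{\Id}(\beta)$ is a term, let $w = \pr{\pr{\pr{\gamma, x}, x'}, y}$ be winning.
By Example~\ref{ExN} there are two cases.
If $y = \dai$, then $\R^{\Id}(\beta) \circ w = \dai \in W(B_w)$ by Lemma~\ref{LemResign}.
Otherwise $y = \num{0}$ and $x = x'$, so $w = \Refl \circ \pr{\gamma, x}$ and $\R^{\Id}(\beta) \circ w = \beta \circ \pr{\gamma, x} \in W(B_w)$.

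The other three equations follow from the laws of the product and from $\bot \circ \phi^{+++} = \bot$.
\end{proof}

This completes the proof of the main theorem.

\subsection{Intensionality}
We write $\Id(\alpha, \alpha')$ for $\Id_A\{\pr{\overline{\alpha}, \alpha'}\}$, and call a term \emph{closed} if its context is $T$.

\begin{proposition}[Intensionality]
The following hold in $\TG$.
\begin{enumerate}
\item Zero-type has no closed term, and the closed terms of N-type are the numerals.
\item For closed $\alpha$ and $\alpha'$, the type $\Id(\alpha, \alpha')$ has a closed term if and only if $\alpha = \alpha'$.
\item In the context $\mathsf{x, y : N,\ z : Id(x, y)}$, the terms $\mathsf{x}$ and $\mathsf{y}$ differ, and so do the types $\mathsf{Id(x, 0)}$ and $\mathsf{Id(y, 0)}$.
\item Equality reflection and function extensionality fail.
\end{enumerate}
\end{proposition}
\begin{proof}
Closed terms give ordinary winning agents, so (1) and (2) follow from Examples~\ref{ExTZ} and~\ref{ExN}.
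For (3), evaluate at the winning agent with components $\num{0}$, $\num{1}$ and $\dai$.
The two terms give $\num{0}$ and $\num{1}$, and the two types give $N_1$ and $N_0$.

For (4), consider the terms $\psi := \num{0}$ and $\psi' := \R^N(\num{0}, \num{0}) = \case \circ \pr{\pi_2, \num{0}, \num{0}}$ in the context $T.N$.
They differ, since only $\psi'$ questions its argument.
If the argument is $\dai$, then $\psi'$ returns $\dai$, and on every other winning argument both terms return $\num{0}$.
So $\psi'$ is itself a term of $\Id(\psi, \psi')$, which refutes equality reflection.
Finally, $\lambda(\psi) \neq \lambda(\psi')$, so $\Id(\lambda(\psi), \lambda(\psi'))$ has no closed term by (2), although these two functions are pointwise propositionally equal.
\end{proof}

Clauses (2) and (3) are Streicher's three criteria of intensionality \cite{Str93}.

\subsection{Independence of Markov's principle}
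\label{SecMarkov}
With $\mathsf{\neg A}$ standing for $\mathsf{A} \Rightarrow \zero$, \emph{Markov's principle} is the type
\begin{equation}
\label{MP}
\mathsf{f : N \Rightarrow N \ \vdash\ \neg\neg \Sigma_{y : N} Id(f(y), 0) \Rightarrow \Sigma_{y : N} Id(f(y), 0) \ type}.
\end{equation}
Its unprovability is due to Coquand and Mannaa \cite{CM17}.
The use of well-bracketing to refute it is from \cite[\S 4.7]{Yam}.

\begin{corollary}[Failure of Markov's principle]
The interpretation of (\ref{MP}) in $\TG$ has no term.
Hence MLTT does not prove Markov's principle.
\end{corollary}
\begin{proof}
For a winning agent $f$ on $N \Rightarrow N$, let $S_f$ be the test game that interprets the Sigma-type in (\ref{MP}).
Its winning agents are the pairs $\pr{y, u}$ with $y \in W(N)$ and either $u = \dai$ or $u = f \cdot y = \num{0}$.
The game underlying $\neg\neg S_f$ is $Q := ((N \with N) \Rightarrow \zero) \Rightarrow \zero$.

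Suppose that there is a term.
Uncurrying it and taking the second component gives a morphism $\nu : (N \Rightarrow N) \with Q \to N$ of $\G$ such that, for winning $f$ and $h \in W(\neg\neg S_f)$,
\begin{enumerate}
\item[(a)] $\nu \circ \pr{f, h} \in \{\dai, \num{0}\}$;
\item[(b)] $\nu \circ \pr{f, h} = \dai$ if $f \cdot y \neq \num{0}$ for all $y \in W(N)$.
\end{enumerate}

For $g : N \to N$ put $F(g) := \case \circ \pr{\id, \num{1}, g \circ \pred}$.
Then $F(g) \circ \dai = \dai$, $F(g) \circ \num{0} = \num{1}$ and $F(g) \circ \suc = g$.
Let $f_n := F^n(\bot)$, $f := \bigcup_n f_n$ and $g_n := F^n(\num{0})$, so that $f_n \subseteq g_n$ and $F(f) = f$.
By induction, $f$ sends $W(N)$ into $\{\dai, \num{1}\}$, each $g_n$ sends $W(N)$ into $\{\dai, \num{0}, \num{1}\}$, and $g_n \circ \num{n} = \num{0}$.
Thus $f$ and the $g_n$ are winning strategies on $N \Rightarrow N$.

By (b), $\nu \circ \pr{f, \dai}$ contains the position $q_0 r$.
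By continuity, so does $\nu \circ \pr{f_n, \dai}$ for some $n$, and hence so does $\nu \circ \pr{g_n, \dai}$.
Put $\theta := \nu \circ \pr{g_n, \id} : Q \to N$.
Since $\theta \circ \dai$ resigns at once, $\theta$ responds to $q_0$ by the initial question of $Q$.
This question has no possible answer, and it is the second move of every later P-view.
By well-bracketing, $\theta$ never answers $q_0$.

On the other hand, $\pr{\num{n}, \num{0}} \in W(S_{g_n})$, so the strategy $h := \lambda k.\, k \pr{\num{n}, \num{0}}$ on $Q$ wins $\neg\neg S_{g_n}$.
The agent $\theta \circ h$ is ordinary, so it equals $\num{0}$ by (a).
Thus $\theta$ does answer $q_0$, a contradiction.
\end{proof}

\subsection{Game semantics of subtyping on dependent types}
\label{SecSub}
\begin{definition}[Subtyping]
For test games, put $X \trianglelefteq X'$ if $|X| = |X'|$ and $X'(x) \subseteq X(x)$ for all agents $x$.
For $A, A' \in \Ty(\Gamma)$, put $A \trianglelefteq A'$ if $|A| = |A'|$ and $A_\gamma \trianglelefteq A'_\gamma$ for all $\gamma \in W(\Gamma)$.
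\end{definition}

Both relations are partial orders, and $X \trianglelefteq X'$ implies $W(X) \subseteq W(X')$.
So if $A \trianglelefteq A'$, then every type over $\Gamma.A'$ restricts to one over $\Gamma.A$, which we denote by the same letter.

\begin{corollary}[Subtyping on dependent types]
Let $A \trianglelefteq A'$ in $\Ty(\Gamma)$ and $B \trianglelefteq B'$ in $\Ty(\Gamma.A')$.
Then:
\begin{enumerate}
\item $\Tm(\Gamma, A) \subseteq \Tm(\Gamma, A')$;
\item $A\{\phi\} \trianglelefteq A'\{\phi\}$ for all $\phi : \Delta \to \Gamma$;
\item $\Pi(A', B) \trianglelefteq \Pi(A, B')$ and $\Sigma(A, B) \trianglelefteq \Sigma(A', B')$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clause (1) follows from (\ref{Crit}), and (2) from the definition of substitution.
For (3), fix $\gamma \in W(\Gamma)$.
A test $x \push e$ of $\Pi(A, B')_\gamma$ at $f$ has $x \in W(A_\gamma) \subseteq W(A'_\gamma)$ and $e \in B'_{\pr{\gamma, x}}(f \cdot x) \subseteq B_{\pr{\gamma, x}}(f \cdot x)$.
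So it is a test of $\Pi(A', B)_\gamma$ at $f$.

Now consider the tests of $\Sigma(A', B')_\gamma$ at $\pr{x, y}$.
Those of the form $e^1$ are tests of $\Sigma(A, B)_\gamma$ at $\pr{x, y}$ because $A'_\gamma(x) \subseteq A_\gamma(x)$.
So are those of the form $e^2$: if $x \in W(A_\gamma)$, then $B'_{\pr{\gamma, x}}(y) \subseteq B_{\pr{\gamma, x}}(y)$, and otherwise $\Sigma(A, B)_\gamma$ permits every test $e^2$.
\end{proof}

The axioms for subtyping in \cite[\S 4.8]{Yam} also ask that One-type be a greatest type.
We omit this axiom, because together with (1) it would make any two terms of the same type equal.

\end{document}
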